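\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{Exotic quaternionic Hopf manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given any homotopy $7$-sphere $\Sigma$, we construct infinitely many integrable quaternionic structures on $S^1\times\Sigma$, no two of which are related by deformations and diffeomorphisms. This is the quaternionic counterpart, in dimension eight, of the theorem of Brieskorn and Van de Ven on exotic complex Hopf manifolds. The examples are quotients of Swann bundles, twisted by instantons, over connected sums of Hitchin's anti-self-dual orbifolds.
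\end{abstract}

\footnote[0]{{\it 2020 Mathematics Subject Classification.} Primary 53C26. Secondary 53C28, 57R55.}
\footnote[0]{{\it Keywords and phrases.} quaternionic manifold, exotic sphere, Swann bundle, anti-self-dual orbifold, instanton.}

\section{Introduction}

A classical theorem of Brieskorn and Van de Ven \cite{BV} provides complex structures on $S^1\times\Sigma$ for every homotopy sphere $\Sigma$ of odd dimension at least five which bounds a parallelizable manifold. The underlying almost complex structures were studied by Morita \cite{Mo}. In quaternionic geometry one has the Hopf manifold $(\mathbb H^2\setminus\{0\})/\Z\cong S^1\times S^7$, and the question arises for which of the $28$ oriented homotopy $7$-spheres $\Sigma$ the product $S^1\times\Sigma$ is a quaternionic manifold.

The complex examples come from hypersurface singularities. These have no quaternionic analogue, because quaternionic submanifolds are totally geodesic. A $3$-Sasakian structure on $\Sigma$ would suffice \cite{BG}. However, while all homotopy $7$-spheres are Sasaki--Einstein \cite{BGK}, no exotic sphere is known to be $3$-Sasakian.

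We answer the question completely in Theorem \ref{main}: {\it for every homotopy $7$-sphere $\Sigma$, the manifold $S^1\times\Sigma$ carries infinitely many deformation classes of quaternionic structures.} This includes the standard sphere. We do not assert that these structures are hypercomplex, and we do not address the $3$-Sasakian problem.

In \cite{Sa,Jo}, quaternionic manifolds are obtained by twisting the Swann bundle of an anti-self-dual $4$-manifold by an instanton. We apply this over orbifolds, so that $\Sigma$ appears as a Seifert fibration with fibre $S^3$. Goette, Kerin and Shankar \cite{GKS} realized all homotopy $7$-spheres as such fibrations over orbifold $4$-spheres, in order to construct metrics of non-negative curvature. Their computation of Eells--Kuiper invariants by Dedekind sums, which builds on \cite{Go}, is the closest precedent for Section \ref{top}. Here the base must be anti-self-dual and the twisting bundle must carry an instanton. We therefore use other bases, namely connected sums of Hitchin's orbifolds \cite{Hi}.

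The argument runs as follows. We first construct instantons with prescribed behaviour along the singular surfaces, see Proposition \ref{exist}. The resulting sphere bundle is a homotopy sphere if the discrete data satisfy one Diophantine equation, see Lemma \ref{sphere}. We solve this equation by a recursion which adds one orbifold at each step. Finally we compute how the Eells--Kuiper invariant changes in one step, and find that it takes each of its $28$ values infinitely often.

\section{Preliminaries}

An {\it almost quaternionic structure} on an $8$-manifold is a $\mathrm{GL}(2,\mathbb H)\mathrm{Sp}(1)$-structure. It is {\it quaternionic} if it is preserved by a torsion-free connection. We call two almost quaternionic manifolds {\it equivalent} if there is a diffeomorphism between them under which the structures become homotopic. In particular, deformation equivalent quaternionic manifolds are equivalent.

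Bundles, connections and characteristic numbers on orbifolds are understood in the orbifold sense. An oriented conformal $4$-orbifold is {\it anti-self-dual} if $W^+=0$. An {\it instanton} is an $\mathrm{SU}(2)$-bundle with a connection satisfying $F^+=0$. The spinor bundles are denoted by $\Delta^\pm$. The following construction is due to Salamon \cite{Sa}, see also \cite{Jo}.

\begin{lemma}\label{swann}
Let $E$ be an instanton on an anti-self-dual spin orbifold $N$, and let $V$ be the real bundle of rank four with complexification $E\otimes\Delta^+$. Then the total space of $V$ is a quaternionic orbifold, on which the fibrewise dilations act by automorphisms.
\end{lemma}

\begin{proof}
We work in a uniformizing chart. On its twistor space, $E$ defines a holomorphic bundle $\mathcal E$ which is trivial on the twistor lines \cite{AHS}. The quaternionic structures of $\mathcal E$ and $\mathcal O(1)$ give a free antiholomorphic involution of the total space of $\mathcal E\otimes\mathcal O(1)$. The real holomorphic sections over twistor lines are parametrized by $V$ and foliate this space. Their normal bundles are extensions of $\mathcal O(1)^2$ by $\mathcal O(1)^2$, hence isomorphic to $\mathcal O(1)^4$. By the inverse twistor construction \cite{PP}, $V$ is quaternionic, with complexified tangent bundle $(\Delta^-\oplus E)\otimes\Delta^+$. The construction is natural, so the structure is invariant under dilations, local groups and changes of charts.
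\end{proof}

We call $V\setminus0$ the {\it twisted Swann bundle} and denote the unit sphere bundle of $V$ by $S$. If $S$ is a manifold, then dividing $V\setminus0$ by a dilation gives a quaternionic structure on $S^1\times S$. With the quaternionic orientation, the Euler class and the first Pontryagin class of $V$ are
\begin{equation}\label{classes}
e(V)=c_2(E)-c_2(\Delta^+),\qquad p_1(V)=-2c_2(E)-2c_2(\Delta^+).
\end{equation}

The irreducible action of $\mathrm{SO}(3)$ on $S^4$ has two singular orbits, both diffeomorphic to $\R P^2$. Let $R$ be the one with normal Euler number $+2$. For every $k\ge1$, Hitchin \cite{Hi} constructed an invariant anti-self-dual Einstein orbifold metric of positive scalar curvature on $S^4$ with cone angle $2\pi/k$ along $R$. We denote this orbifold by $O_k$. It is {\it unobstructed}, that is, the linearization of $W^+$ is surjective. For this fact and for the sign of the Euler number see \cite{LV}, where the opposite orientation is used.

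From now on $k$ is odd. Then the classifying space of $O_k$, and of any connected sum of such orbifolds at regular points, has the mod $2$ cohomology of $S^4$. Hence these orbifolds are spin, and every $\mathrm{SO}(3)$-bundle over them lifts to $\mathrm{SU}(2)$.

\section{Instantons on sums of Hitchin orbifolds}

We begin with invariant instantons on a single $O_k$ and then glue. For invariant Yang--Mills fields with holonomy around $\R P^2$ in the round sphere, see \cite{Sad,MM}. We use the same ansatz.

\subsection{Invariant instantons on $O_k$}

Let $\sigma_1\qi+\sigma_2\qj+\sigma_3\qk$ be the Maurer--Cartan form of $\mathrm{Sp}(1)$, so that $d\sigma_1=-2\sigma_2\wedge\sigma_3$ and cyclically. The principal orbits form $(0,\ell)\times\mathrm{Sp}(1)/Q_8$, where $Q_8$ is the quaternion group. The metric is $ds^2+\sum A_i(s)^2\sigma_i^2$, where $s$ is the distance from $R$. A double cover of a neighbourhood of $R$ is an open part of the quotient of $\mathrm{Sp}(1)\times\mathbb C$ by the action
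\[
(g,z)\mapsto(ge^{\theta\qk},e^{-4i\theta/k}z),\qquad\theta\in\R/2\pi k\Z.
\]
The point $(g,se^{i\psi})$ corresponds to $(s,ge^{k\psi\qk/4})$.

Let $\tilde R=\{z=0\}$ be the sphere covering $R$, with its isotropy group $\Z_k$, oriented by $\sigma_1\wedge\sigma_2$. The line bundles on $\tilde R$ are given by the characters $e^{-id\theta}$ with $d\in\frac1k\Z$, and $d$ is the degree. The normal bundle $\nu$ has degree $4/k$. Since this is positive, the orientation of $O_k$ is $ds\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$. If a $k$-th root of unity $\eta$ acts on $\nu$ by $\eta^2$, then it acts by $\eta^a$ on the line bundles with degree in $2a/k+\Z$.

\begin{definition}
Let $a,t\in\Z$. An $\mathrm{SU}(2)$-bundle has {\it type $(a,t)$} along $R$ if its pullback to $\tilde R$ is $L\oplus L^{-1}$ with $\deg L=2a/k-t$.
\end{definition}

Consider the connection $\alpha=u_1\sigma_1\qi+u_2\sigma_2\qj+u_3\sigma_3\qk$, where the $u_i$ are functions of $s$ and $Q_8$ acts on the fibre through its inclusion in $\mathrm{Sp}(1)$. The $\qi$-component of its curvature is $u_1'ds\wedge\sigma_1+2(u_2u_3-u_1)\sigma_2\wedge\sigma_3$. Thus $F^+=0$ if and only if
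\begin{equation}\label{ode}
u_1'=f_1(u_1-u_2u_3),\qquad f_1=\frac{2A_1}{A_2A_3},
\end{equation}
and cyclically. Put $v_\pm=(u_1\pm u_2)/2$ and $f_\pm=(f_1\pm f_2)/2$.

A function will be called {\it even} if it is a smooth function of $s^2$ near $s=0$. Smoothness of the metric in the above chart means that $A_3/s$, $A_1^2+A_2^2$ and $(A_1^2-A_2^2)/s^k$ are even, with $A_3'(0)=4/k$. Consequently
\begin{equation}\label{coeff}
sf_+,\quad s^{1-k}f_-,\quad f_3/s\quad\mbox{are even, and}\quad(sf_+)(0)=k/2.
\end{equation}

\begin{lemma}\label{smooth}
Let $0\le a<k$ and $r=1-2a/k$. If the functions
\[
w_0=(u_3-r)/s^2,\qquad w_+=v_+/s^a,\qquad w_-=v_-/s^{k-a}
\]
are even, then $\alpha$ extends smoothly across $R$ as an $\mathrm{SO}(3)$-connection, on the adjoint bundle of a bundle of type $(a,1)$.
\end{lemma}

\begin{proof}
Pull $\alpha$ back to $\mathrm{Sp}(1)\times\mathbb C^*$ and change the frame by $e^{-rk\psi\qk/4}$. The new frame is single-valued up to the sign $(-1)^a$, and $\theta$ acts on the fibre by $e^{-r\theta\qk}$. The connection form becomes
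\[
r\sigma_3\qk+(u_3-r)\Bigl(\sigma_3+\frac k4d\psi\Bigr)\qk
+v_+e^{-a\psi\qk}(\sigma_1\qi+\sigma_2\qj)+v_-e^{(k-a)\psi\qk}(\sigma_1\qi-\sigma_2\qj),
\]
which is smooth in $z=se^{i\psi}$. The eigenbundles over $\tilde R$ have degrees $\pm r$, and $-r=2a/k-1$.
\end{proof}

After a cyclic permutation of the indices, (\ref{coeff}) and Lemma \ref{smooth} also apply at the smooth orbit $s=\ell$, with $k=1$ and $a=0$.

\begin{lemma}\label{invariant}
For $0<a<k$ there is an instanton of type $(a,1)$ on $O_k$ with $c_2=a(k-a)/2k^2$.
\end{lemma}

\begin{proof}
In the variable $y=\ell-s$, the system (\ref{ode}) reads $y\,du/dy=\Phi(y,u)$, where $\Phi$ is smooth near $y=0$ and
\[
\Phi(0,u)=\tfrac12(0,\;u_1u_3-u_2,\;u_1u_2-u_3).
\]
At $u=(1,\lambda,\lambda)$ this map vanishes, and its differential has the eigenvalues $0,0,-1$, none of which is a positive integer. By the theorem on singular initial value problems \cite[Theorem 4.7]{FH}, there is a unique smooth solution with this initial value, and it depends continuously on $\lambda$. By (\ref{coeff}), the system is invariant under $y\mapsto-y$, $u_2\leftrightarrow u_3$. Uniqueness shows that $u_1$ and $u_2+u_3$ are even in $y$ and that $u_2-u_3$ is odd. Hence $\alpha$ extends across $s=\ell$.

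For $\lambda=\pm1$ the solution is constant. For $|\lambda|<1$ it enters the interior of the cube $[-1,1]^3$ as $s$ decreases from $\ell$. It cannot leave the cube, since $du_i/dy\le0$ on the face $u_i=1$ and $du_i/dy\ge0$ on the face $u_i=-1$. So it exists on $(0,\ell]$. As $f_3=O(s)$, the limit $u_3(0)$ exists and is continuous in $\lambda$. It equals $\pm1$ for $\lambda=\pm1$, so we can choose $\lambda$ with $u_3(0)=r=1-2a/k$. Then $w_0$ is bounded.

Near $s=0$ we have
\[
v_\pm'=f_+(1\mp u_3)v_\pm+f_-(1\pm u_3)v_\mp,\qquad u_3'=f_3(u_3-v_+^2+v_-^2).
\]
By (\ref{coeff}) and $0<a<k$, in the variable $\rho=s^2$ these equations take the form
\[
\frac d{d\rho}\binom{w_+}{w_-}=M(\rho,w_0)\binom{w_+}{w_-},\qquad\frac{du_3}{d\rho}=h(\rho,u_3,w_+,w_-),
\]
with $M$ and $h$ smooth. The first equation shows that $w_\pm$ extend continuously to $\rho=0$. Now $w_0(\rho)$ is the mean value of $h$ over $[0,\rho]$. If $u_3,w_\pm$ are of class $C^j$ in $\rho$, then so is $w_0$, and hence $u_3,w_\pm$ are of class $C^{j+1}$. Thus Lemma \ref{smooth} applies, and we lift the resulting connection to $\mathrm{SU}(2)$.

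Finally, $\sigma_1\wedge\sigma_2\wedge\sigma_3$ has integral $\pi^2/4$ over a principal orbit, and $u(0)=(0,0,r)$. Therefore
\[
c_2=\frac1{8\pi^2}\int\mathrm{tr}\,F\wedge F=\frac18\Bigl[u_1^2+u_2^2+u_3^2-2u_1u_2u_3\Bigr]_0^\ell=\frac{1-r^2}8.\qedhere
\]
\end{proof}

\subsection{Gluing}

Connected sums are formed by identifying the annuli $\varepsilon^{3/4}<|y|<\varepsilon^{1/4}$ in normal coordinates, using an inversion in the sphere $|y|=\sqrt\varepsilon$ composed with a reflection. We say that conformal structures $c_\varepsilon$ on the sum {\it converge} to those of the summands if, on each summand with the balls $|y|\le\varepsilon^{3/4}$ removed, the uniform distance between the two conformal structures tends to zero with $\varepsilon$.

We use the connected sum theorem of Donaldson--Friedman and Floer \cite{DF,Fl}, in the analytic form of \cite{KS}: a connected sum of compact unobstructed anti-self-dual spaces carries, for small $\varepsilon$, anti-self-dual structures $c_\varepsilon$ which converge to the given ones. It is stated there for manifolds and for isolated singularities. In our case the sums are taken at regular points, so the singular surfaces stay in a fixed compact region away from the necks. On that region the proof uses only interior elliptic estimates, Sobolev embeddings and elliptic regularity. These hold for invariant sections in uniformizing charts, so the proof applies unchanged.

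The next lemma is the argument of \cite[\S7.2]{DK}. We recall it to show that this notion of convergence suffices.

\begin{lemma}\label{glue}
Let $N$ be a connected sum of compact anti-self-dual orbifolds $N_i$ of positive scalar curvature, with instantons $(E_i,\alpha_i)$. Sums at singular points are allowed if the isotropy representations on the tangent spaces and on the bundles match. If $c_\varepsilon$ converges to the conformal structures of the $N_i$, then for small $\varepsilon$ the glued bundle carries an instanton with respect to $c_\varepsilon$.
\end{lemma}

\begin{proof}
On self-dual forms, $d^+_{\alpha_i}(d^+_{\alpha_i})^*$ is a positive multiple of $\nabla^*\nabla+\mathrm{scal}/3$. So $d^+_{\alpha_i}$ has a bounded right inverse $P_i\colon L^2\to L^2_1\subset L^4$. Cut off $\alpha_i$ in radial gauge so that it is flat for $|y|\le\varepsilon^{1/4}$, and glue. This gives a connection $\alpha$ with $\|F_\alpha^+\|_{L^2}\to0$.

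Let $\gamma_i$ be the characteristic function of $N_i$ with the balls $|y|<\sqrt\varepsilon$ removed. Let $\beta_i$ be a logarithmic cut-off function which is $1$ on the support of $\gamma_i$, vanishes for $|y|\le\varepsilon^{3/4}$, and satisfies $\|d\beta_i\|_{L^4}\to0$. Identify the self-dual forms of $c_\varepsilon$ with those of $N_i$ by projection, and put $P\omega=\sum\beta_iP_i(\gamma_i\omega)$. The $L^4$-norm of $1$-forms and the $L^2$-norm of $2$-forms are conformally invariant. Hence
\[
\|P\omega\|_{L^4}+\|d_\alpha P\omega\|_{L^2}\le C\|\omega\|_{L^2},\qquad\|d_\alpha^+P\omega-\omega\|_{L^2}\le o(1)\|\omega\|_{L^2},
\]
with $C$ independent of $\varepsilon$. In the second estimate, the error due to the change of conformal structure is controlled by the first. The contraction principle gives a small solution of
\[
F_\alpha^++d_\alpha^+P\omega+(P\omega\wedge P\omega)^+=0.
\]

Fix $\varepsilon$ and put $b=P\omega$. The operator $\omega'\mapsto d_\alpha^+P\omega'+(b\wedge P\omega')^+-\omega'$ has norm less than $1$ on $L^2$ and is bounded on $L^3$. By interpolation its norm is less than $1$ on $L^p$ for some $p>2$, so $\omega\in L^p$. Thus $\alpha+b$ is an instanton of class $L^p_1$, and is gauge equivalent to a smooth one.
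\end{proof}

\begin{proposition}\label{exist}
Let $(k_i,a_i,t_i)$, $i=1,\dots,m$, be triples of integers with $k_i\ge3$ odd. Assume for each $i$ that either $a_i=t_i=0$, or $0<a_i<k_i$ and $t_i$ is positive and odd. Then $N=O_{k_1}\#\cdots\#O_{k_m}$ has an anti-self-dual structure and an instanton $E$, of type $(a_i,t_i)$ along the $i$-th singular surface, with
\[
c_2(E)=\sum_i\frac{a_i(t_ik_i-a_i)}{2k_i^2}.
\]
\end{proposition}

\begin{proof}
Let $c_\varepsilon$ be given by the connected sum theorem. On a summand with triple $(k,a,t)$, take the trivial connection if $a=0$, and the instanton of Lemma \ref{invariant} otherwise.

A hyperbolic monopole of charge one and mass $a/2$ is a circle-invariant instanton on the round $S^4$ with $c_2=a$ \cite{At}. Over the fixed $2$-sphere the bundle is $L\oplus L^{-1}$, and the double cover of the circle has weight $2$ on the normal bundle and weight $a$ on $L$. Localization gives $c_2=-a\deg L$, so $\deg L=-1$. This instanton descends to $S^4/\Z_k$ with $c_2=a/k$.

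If $a\ne0$, we attach $(t-1)/2$ copies of it at distinct points of $R$. The isotropy representations match. Attaching $S^4/\Z_k$ only replaces a small ball by a rescaled flat ball. So the orbifold is still $N$, and $c_\varepsilon$ also converges on the new summands. Each copy appears twice on $\tilde R$, and thus lowers the degree of the weight $a$ eigenbundle by $2$. It raises $c_2$ by $a/k$. Lemma \ref{glue} completes the proof.
\end{proof}

\section{The topology of the twisted Swann bundle}\label{top}

Let $N$ and $E$ be as in Proposition \ref{exist}. Our aim is to identify the sphere bundle $S$ and to find an invariant of the quaternionic structure on $S^1\times S$.

By \cite{AL}, the orbifold Euler characteristic and the Pontryagin number of $N$ are
\[
\chi=2-\sum(1-k_i^{-1}),\qquad p_1(N)=-2\sum(1-k_i^{-2}).
\]
Moreover $-4c_2(\Delta^+)=2\chi+p_1(N)$. By (\ref{classes}), the numbers $e=e(V)$ and $q=\frac12(p_1(N)+p_1(V))$ are
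\begin{align}
e&=1+\sum_i\Bigl(\frac{k_i+1+a_i(t_ik_i-a_i)}{2k_i^2}-1\Bigr),\label{e}\\
q&=2-e+\sum_i\frac{2+k_i-3k_i^2}{k_i^2}.\label{q}
\end{align}

\begin{definition}
The list of triples is {\it admissible} if the $k_i$ are pairwise coprime, $a_i^2-1$ is prime to $k_i$ for each $i$, and $e=-1/x$, where $x=(k_1\cdots k_m)^2$.
\end{definition}

Over $\tilde R$ we have $\Delta^+=K\oplus K^{-1}$ with $K^2=T\tilde R\otimes\nu$. So the normal bundle of $\tilde R$ in $V$ is $\nu\oplus KL\oplus KL^{-1}$, with its complex orientation. These three line bundles have the weights $2$, $1+a$, $1-a$ and the degrees
\begin{equation}\label{degrees}
d_0=\frac4k,\qquad d_1=1-t+\frac{2(1+a)}k,\qquad d_2=1+t+\frac{2(1-a)}k.
\end{equation}

\begin{lemma}\label{sphere}
For an admissible list, $S$ is a smooth homotopy $7$-sphere.
\end{lemma}

\begin{proof}
The weights $1\pm a_i$ are prime to $k_i$, so the local groups act freely on $V\setminus0$ and $S$ is a manifold. Up to homotopy, it is an $S^3$-bundle over the classifying space $B$ of $N$. The complement of $R$ in $S^4$ retracts onto the other $\R P^2$, and its fundamental group $\Z_2$ is generated by a meridian. Since the $k_i$ are odd, $B$ and $S$ are simply connected.

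Fix a prime $p$ and use coefficients $\Z_{(p)}$. We claim that $H^j(B)=0$ for $j=1,2,3$, and that integration maps $H^4(B)$ isomorphically onto $x^{-1}\Z_{(p)}$. Local groups of order prime to $p$ do not affect this cohomology. So the claim is clear if $p\nmid x$, and otherwise we may assume that $N=O_k$ with $p\mid k$.

In that case the complement of $R$ is acyclic. By the Thom isomorphism, the reduced group $\tilde H^j(B)$ is the anti-invariant part of $H^{j-2}(B\tilde R)$ under the deck transformation. The space $B\tilde R$ is an $S^3$-bundle over $BS^1$. Thus $H^0$ is invariant, $H^1=0$, and $H^2$ is anti-invariant and generated by the class of degree $1/k$. The corresponding generator of $H^4(B)$ has integral $\frac12\cdot\frac1k\cdot\frac1k$. Here the first two factors come from the double cover and from the local group. This proves the claim.

By admissibility, $e(V)$ generates $H^4(B)$. The Gysin sequence gives $H^j(S)=0$ for $1\le j\le4$ and every $p$. The lemma follows by Poincar\'e duality.
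\end{proof}

Every oriented homotopy $7$-sphere $\Sigma$ bounds a parallelizable manifold $W_0$, and
\[
\mu(\Sigma)=-\tfrac18\sign W_0\in\Z/28
\]
classifies $\Sigma$ up to oriented diffeomorphism \cite{KM}. It is $28$ times the Eells--Kuiper invariant \cite{EK}.

For a triple $(k,a,t)$ and $g=1,\dots,k-1$, put $(\varphi_0,\varphi_1,\varphi_2)=\frac{2\pi g}k(2,1+a,1-a)$. We define
\begin{align*}
G&=-\frac1{2k}\sum_{g=1}^{k-1}\csc^2\varphi_0\Bigl(\bigl(2+\tfrac8k\bigr)\cot\varphi_0\,(\cot\varphi_1+\cot\varphi_2)+d_1\csc^2\varphi_1+d_2\csc^2\varphi_2\Bigr),\\
H&=G+\frac{k^2-1}{3k},
\end{align*}
and write $G_i,H_i$ for the values at the $i$-th triple. Let $W$ be the unit disc bundle of $V$.

\begin{lemma}\label{defect}
In a closed spin orbifold containing $W$, the $i$-th singular surface contributes $G_i/16$ to the index of the Dirac operator and $H_i$ to the signature.
\end{lemma}

\begin{proof}
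By Kawasaki's theorems \cite{Ka1,Ka2}, each contribution is $1/2k$ times the sum, over the non-trivial elements of $\Z_k$, of the Atiyah--Singer fixed point terms on $\tilde R$. These elements rotate the normal line bundles by the angles $2\varphi_j$. Their spin lifts have odd order, so the half angles are the $\varphi_j$. If $y_j$ are the first Chern classes of these line bundles, the fixed point terms are
\[
\int_{\tilde R}\prod_{j=0}^2\frac1{2\sinh(y_j/2+i\varphi_j)}=\frac1{16}D\prod_j\csc\varphi_j,\qquad
\int_{\tilde R}\prod_{j=0}^2\coth(y_j+i\varphi_j)=D\prod_j\cot\varphi_j,
\]
where $D=\sum d_j\partial_j$ and $\partial_j=\partial/\partial\varphi_j$. Put $s_j=\csc^2\varphi_j$ and $J=s_0\cot\varphi_0(\cot\varphi_1+\cot\varphi_2)$. Where $\varphi_0=\varphi_1+\varphi_2$, the addition formulas give, for $j=1,2$,
\begin{align*}
\partial_0\textstyle\prod\csc&=-J,&\partial_j\textstyle\prod\csc&=-J-s_0s_j,\\
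\partial_0\textstyle\prod\cot&=-J-s_0,&\partial_j\textstyle\prod\cot&=-J-s_0s_j+s_j.
\end{align*}
It remains to insert $d_0+d_1+d_2=2+8/k$, $d_1+d_2-d_0=2$ and $\sum_gs_j=(k^2-1)/3$.
\end{proof}

The group $H^4(W,S;\mathbb Q)$ is generated by the Thom class, whose square is $e$. For an admissible list we therefore have
\begin{equation}\label{W}
\sign W=-1,\qquad p_1^2[W]=4q^2/e=-4xq^2.
\end{equation}

\begin{proposition}\label{mu}
For an admissible list,
\[
8\mu(S)\equiv1-xq^2+\sum_i(14G_i+H_i)\pmod{224}.
\]
\end{proposition}

\begin{proof}
Consider the closed spin orbifold $X=W\cup-W_0$. In degree eight, the $\hat A$-class and the $L$-class satisfy $224\hat A+L=p_1^2/4$. By Lemma \ref{defect} and (\ref{W}),
\[
224\,\mathrm{ind}\,D_X+(-1-\sign W_0)=-xq^2+\sum_i(14G_i+H_i),
\]
where $D_X$ is the Dirac operator of $X$.
\end{proof}

The following invariant is modelled on those of Morita \cite{Mo} for almost complex structures and of Crowley and Nordstr\"om \cite{CN} for $\mathrm G_2$-structures.

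\begin{proposition}\label{xi}
For an admissible list, put
\[
\xi=56\chi-12xq^2+180\Bigl(1+\sum_iH_i\Bigr).
\]
If two admissible lists give equivalent quaternionic manifolds $S^1\times S$ and $S^1\times S'$, then $\xi=\pm\xi'$.
\end{proposition}

\begin{proof}
A bundle of rank eight with an almost quaternionic structure has formal roots $h\pm y_1$, $h\pm y_2$. So its Euler class is $(4p_2-p_1^2)/8$. Since $45L=7p_2-p_1^2$, this means
\begin{equation}\label{relation}
56\,\mathrm{Euler}+3p_1^2-180L=0.
\end{equation}

Lift the equivalence to a diffeomorphism $f\colon V\setminus0\to V'\setminus0$ of universal covers. Then $f(S)$ bounds a compact region $W'\subset V'$, which differs from a disc bundle by an h-cobordism. If $f$ preserves the two ends, put $X=W\cup_f-W'$. If it exchanges them, put $X=W\cup_fW'$.

Gluing $TW$ to $TW'$ by $df$ gives a bundle on $X$ which is stably isomorphic to $TX$. By hypothesis it has an almost quaternionic structure. The Poincar\'e--Hopf theorem, applied to a section transverse to $S$, shows that its Euler number is $\chi-\chi'$ in the first case and $\chi+\chi'$ in the second. Integrating (\ref{relation}) over $X$ and using Lemma \ref{defect} and (\ref{W}), we obtain $\xi-\xi'=0$ or $\xi+\xi'=0$, respectively.
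\end{proof}

\section{The proof of the main result}

It remains to produce enough admissible lists and to evaluate their invariants.

\begin{lemma}\label{recursion}
The list $(3,0,0)$, $(7,4,3)$ is admissible, with $x=441$ and $xq=-1437$. If an admissible list has $x\equiv1\pmod5$, then appending the triple
\begin{equation}\label{step}
k=12x-1,\qquad a=5,\qquad t=\frac{2k+23}5
\end{equation}
gives an admissible list with $x'=xk^2\equiv1\pmod5$ and
\begin{equation}\label{qstep}
q'=q+\frac b{k^2},\qquad b=14-11k-3k^2=22-60x-432x^2.
\end{equation}
\end{lemma}

\begin{proof}
For the first list, (\ref{e}) gives $e=\frac29+\frac{38}{49}-1=-\frac1{441}$, and (\ref{q}) gives $q=-4+\frac1{441}+\frac59+\frac9{49}=-\frac{1437}{441}$.

In (\ref{step}), $k$ is prime to $x$ and to $a^2-1=24$. Since $k\equiv1\pmod5$, the number $t$ is a positive odd integer. By (\ref{e}),
\[
e'=-\frac1x+\frac{12(k-1)}{k^2}=-\frac{12}{k+1}+\frac{12(k-1)}{k^2}=-\frac1{xk^2}.
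\]
Equation (\ref{qstep}) follows from (\ref{q}).
\end{proof}

\begin{lemma}\label{sums}
For the triple {\rm(\ref{step})},
\[
G=-\frac{k^6+12k^5-78k^4+136k^3+2961k^2+972k-1764}{1620k^2}.
\]
\end{lemma}

\begin{proof}
For $p=2,3$, let $T_p$ and $U_p$ be the sums over $z=\pi g/k$, $g=1,\dots,k-1$, of the functions $\cot z\csc^2z\cot pz$ and $\csc^2z\csc^2pz$, respectively. We have $\varphi_1=3\varphi_0$ and $\varphi_2=-2\varphi_0$, and $\varphi_0$ runs through these values of $z$ modulo $\pi$. Hence
\begin{equation}\label{GTU}
-2kG=\Bigl(2+\frac8k\Bigr)(T_3-T_2)+\Bigl(1-t+\frac{12}k\Bigr)U_3+\Bigl(1+t-\frac8k\Bigr)U_2.
\end{equation}

Multiply each of the two functions by $\cot kz$. The products decay as $|\mathrm{Im}\,z|\to\infty$, so their residues on $\mathbb C/\pi\Z$ sum to zero. The points $\pi g/k$ contribute $T_p/k$ and $U_p/k$. The residues at $0$ are
\[
\frac{5p^2k^2-k^4-p^4-3}{45kp}\quad\mbox{and}\quad\frac{3p^4+5p^2+3-5(p^2+1)k^2-k^4}{45kp^2}.
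\]
Since $k\equiv-1\pmod p$, the residues at $z=\pi j/p$, $0<j<p$, are
\[
-\frac1p\cot^2z\csc^2z\quad\mbox{and}\quad\frac1{p^2}\bigl(2\cot^2z\csc^2z-k\csc^4z\bigr).
\]
It follows that
\begin{align*}
90\,T_2&=k^4-20k^2+19,&135\,T_3&=k^4-45k^2+40k+84,\\
180\,U_2&=k^4+70k^2-71,&405\,U_3&=k^4+210k^2-80k-291.
\end{align*}
Substituting these and $t=(2k+23)/5$ into (\ref{GTU}) gives the formula.
\end{proof}

Let $S_n$ be the homotopy sphere obtained from the first list of Lemma \ref{recursion} by $n$ steps (\ref{step}). We write $\mu_n=\mu(S_n)$, and $\xi_n$ for the invariant of Proposition \ref{xi}.

\begin{lemma}\label{residues}
We have
\[
\mu_0-\mu_n\equiv5n\pmod7,\qquad\mu_0-\mu_n\equiv\frac{n(n-1)}2\pmod4,
\]
and $\xi_n\to-\infty$.
\end{lemma}

\begin{proof}
Consider the step from $n$ to $n+1$ and put $Q=xq$. By (\ref{qstep}), $Q'=k^2Q+xb$. At every stage $x\equiv0\pmod7$ and $x\equiv1\pmod8$. Thus $Q$ is an integer, $Q'\equiv Q\pmod7$ and $Q'\equiv Q+2\pmod8$. The initial value is $-1437$, so at stage $n$
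\begin{equation}\label{Q}
Q\equiv5\pmod7,\qquad Q\equiv3+2n\pmod8.
\end{equation}

Since $k^2-1=12x(k-1)$, we have
\[
x'q'^2-xq^2=12(k-1)Q^2+2bQ+\frac{xb^2}{k^2}.
\]
Lemma \ref{sums} and $x=(k+1)/12$ give
\begin{align*}
\frac{xb^2}{k^2}-(14G+H)&=\frac{k^4+93k^3+597k^2+1027k+522}{108}\\
&=12x+432x^2+1424x^3+192x^4.
\end{align*}
By Proposition \ref{mu} we obtain, modulo $28$,
\[
\mu_n-\mu_{n+1}\equiv(18x-3)Q^2+\frac{11Q+3x}2-(15x+108x^2)Q+54x^2+178x^3+24x^4.
\]
Now use (\ref{Q}). Modulo $7$, the right-hand side is $-3Q^2+2Q\equiv5$. Modulo $4$, it is
\[
3+Q+\frac{11Q+3}2\equiv24+13n\equiv n.
\]
Summation gives the two congruences.

Finally, $\chi\le2$ and $xq^2\ge0$, while $H=-k^4/1620+O(k^3)$ for the triples (\ref{step}). Hence $\xi_n\to-\infty$.
\end{proof}

We can now answer the question raised in the introduction.

\begin{theorem}\label{main}
Let $\Sigma$ be a smooth homotopy $7$-sphere. Then $S^1\times\Sigma$ admits infinitely many quaternionic structures which are pairwise inequivalent as almost quaternionic structures. In particular, they belong to different deformation classes.
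\end{theorem}

\begin{proof}
By Lemma \ref{swann}, Proposition \ref{exist} and Lemmas \ref{sphere} and \ref{recursion}, each $S^1\times S_n$ is a quaternionic manifold.

The residue of $5n$ modulo $7$ has period $7$ and takes every value. The residue of $n(n-1)/2$ modulo $4$ has period $8$, and its successive values are $0,0,1,3,2,2,3,1$. By Lemma \ref{residues} and the Chinese remainder theorem, $\mu_n$ takes every value in $\Z/28$ infinitely often. Thus $S_n$ is diffeomorphic to $\Sigma$ for infinitely many $n$.

Since $\xi_n\to-\infty$, infinitely many of these $n$ have pairwise different $|\xi_n|$. The corresponding structures are inequivalent by Proposition \ref{xi}.
\end{proof}

\section{Examples}

We close with a check of the conventions and with the first members of the sequence.

\begin{example}[The untwisted case]
For the single triple $(k,0,0)$, the manifold $S$ is the $3$-Sasakian manifold $P_j$ of \cite{GWZ}, where $j=(k+1)/2$. Here $e=j/k^2$ and $H^4(S;\Z)=\Z/j$, so $S$ is not a homotopy sphere for $k\ge3$. For $k=3$ we have $q=-2/3$, $\sign W=1$ and $14G+H=-8$. The computation of Proposition \ref{mu} gives the Eells--Kuiper invariant $(2-1-8)/224=-1/32$, in agreement with \cite{Go}.
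\end{example}

\begin{example}[The first exotic spheres]
The sphere $S_0$ fibres over $O_3\#O_7$. For the triple $(7,4,3)$ one finds $G=128/49$ and $14G+H=2032/49$. Hence
\[
8\mu_0\equiv1-\frac{1437^2}{441}-8+\frac{2032}{49}=-4648\pmod{224}.
\]
So $\mu_0=7$, and $S_0$ is an exotic sphere of order four. The next triple is $(5291,5,2121)$. By Lemma \ref{residues} it gives $\mu_1=23$, so $S_1$ generates the group of homotopy $7$-spheres. The standard sphere first occurs as $S_{14}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{At} M. Atiyah, {\it Magnetic monopoles in hyperbolic spaces}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford Univ. Press, 1987, 1--33.

\bibitem{AHS} M. Atiyah, N. Hitchin and I. Singer, {\it Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A {\bf 362} (1978), 425--461.

\bibitem{AL} M. Atiyah and C. LeBrun, {\it Curvature, cones and characteristic numbers}, Math. Proc. Cambridge Philos. Soc. {\bf 155} (2013), 13--37.

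\bibitem{BG} C. Boyer and K. Galicki, {\it Sasakian geometry}, Oxford Univ. Press, 2008.

\bibitem{BGK} C. Boyer, K. Galicki and J. Koll\'ar, {\it Einstein metrics on spheres}, Ann. of Math. {\bf 162} (2005), 557--580.

\bibitem{BV} E. Brieskorn and A. Van de Ven, {\it Some complex structures on products of homotopy spheres}, Topology {\bf 7} (1968), 389--393.

\bibitem{CN} D. Crowley and J. Nordstr\"om, {\it New invariants of $G_2$-structures}, Geom. Topol. {\bf 19} (2015), 2949--2992.

\bibitem{DF} S. Donaldson and R. Friedman, {\it Connected sums of self-dual manifolds and deformations of singular spaces}, Nonlinearity {\bf 2} (1989), 197--239.

\bibitem{DK} S. Donaldson and P. Kronheimer, {\it The geometry of four-manifolds}, Oxford Univ. Press, 1990.

\bibitem{EK} J. Eells and N. Kuiper, {\it An invariant for certain smooth manifolds}, Ann. Mat. Pura Appl. (4) {\bf 60} (1962), 93--110.

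\bibitem{Fl} A. Floer, {\it Self-dual conformal structures on $l\mathbb CP^2$}, J. Differential Geom. {\bf 33} (1991), 551--573.

\bibitem{FH} L. Foscolo and M. Haskins, {\it New $G_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. {\bf 185} (2017), 59--130.

\bibitem{Go} S. Goette, {\it Adiabatic limits of Seifert fibrations, Dedekind sums, and the diffeomorphism type of certain $7$-manifolds}, J. Eur. Math. Soc. {\bf 16} (2014), 2499--2555.

\bibitem{GKS} S. Goette, M. Kerin and K. Shankar, {\it Highly connected $7$-manifolds and non-negative sectional curvature}, Ann. of Math. {\bf 191} (2020), 829--892.

\bibitem{GWZ} K. Grove, B. Wilking and W. Ziller, {\it Positively curved cohomogeneity one manifolds and $3$-Sasakian geometry}, J. Differential Geom. {\bf 78} (2008), 33--111.

\bibitem{Hi} N. Hitchin, {\it A new family of Einstein metrics}, in: Manifolds and geometry (Pisa, 1993), Cambridge Univ. Press, 1996, 190--222.

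\bibitem{Jo} D. Joyce, {\it Compact hypercomplex and quaternionic manifolds}, J. Differential Geom. {\bf 35} (1992), 743--761.

\bibitem{Ka1} T. Kawasaki, {\it The signature theorem for $V$-manifolds}, Topology {\bf 17} (1978), 75--83.

\bibitem{Ka2} T. Kawasaki, {\it The index of elliptic operators over $V$-manifolds}, Nagoya Math. J. {\bf 84} (1981), 135--157.

\bibitem{KM} M. Kervaire and J. Milnor, {\it Groups of homotopy spheres I}, Ann. of Math. {\bf 77} (1963), 504--537.

\bibitem{KS} A. Kovalev and M. Singer, {\it Gluing theorems for complete anti-self-dual spaces}, Geom. Funct. Anal. {\bf 11} (2001), 1229--1281.

\bibitem{LV} M. Lock and J. Viaclovsky, {\it An index theorem for anti-self-dual orbifold-cone metrics}, Adv. Math. {\bf 248} (2013), 698--716.

\bibitem{Mo} S. Morita, {\it A topological classification of complex structures on $S^1\times\Sigma^{2n-1}$}, Topology {\bf 14} (1975), 13--22.

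\bibitem{MM} R. Mu\~niz Manasliski, {\it Singular instantons and Painlev\'e VI}, arXiv:1602.07212.

\bibitem{PP} H. Pedersen and Y. Poon, {\it Twistorial construction of quaternionic manifolds}, in: Proceedings of the Sixth International Colloquium on Differential Geometry, Univ. Santiago de Compostela, 1989, 207--218.

\bibitem{Sad} L. Sadun, {\it A symmetric family of Yang--Mills fields}, Comm. Math. Phys. {\bf 163} (1994), 257--291.

\bibitem{Sa} S. Salamon, {\it Differential geometry of quaternionic manifolds}, Ann. Sci. \'Ecole Norm. Sup. {\bf 19} (1986), 31--55.

\end{thebibliography}
\end{document}
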